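# Logarithmic or linear: information flow in multi-agent and probabilistic finite-state systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mestel proved that the information flow through a deterministic two-party finite-state system is either logarithmic or linear in the running time. He conjectured the same for systems with more agents, and left probabilistic systems open. We prove the dichotomy for all probabilistic systems with any number of agents. For deterministic multi-agent systems we show that the flow is bounded, $\Theta(\log n)$ or $\Theta(n)$, and we decide which in polynomial time. For probabilistic two-party systems the flow is $Rn+O(\log n)$, where $R$ can be approximated to any precision although $R>0$ is undecidable. With more agents, the coefficient of $\log n$ can be fractional, and its exact value is undecidable.

## 1. Previous results

Mestel [1] measures the flow from Alice to Bob through a finite-state transducer by the min-entropy capacity $L_n$ of $n$ steps of interaction. His main theorem, which rests on [2], is the following.

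> **Theorem (Mestel).** For a deterministic system whose only users are Alice and Bob, either $L_n=O(\log n)$ or $L_n=\Theta(n)$, and the cases can be distinguished in polynomial time. In the first case the coefficient of $\log n$ is an integer, computable in polynomial time.

The theorem also covers nondeterminism resolved by Alice. The following problems are left open in [1].

1. Determine the flow when third parties also use the system. This includes "innocent" nondeterminism, which is resolved by a third party. Mestel conjectures that the dichotomy persists.
2. Determine the growth of the flow in probabilistic systems.
3. Decide whether, in the original model, the exact flow at time $n$ is computable in time polynomial in $n$ and the size of the system.

To my knowledge, Mestel's theorem is still the best result in this model, and all three problems have remained open. Related undecidability results concern other quantities: capacity with quantum entanglement [3], and the Shannon capacity of finite-state channels [4].

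## 2. Model and new results

Logarithms are to base 2, and $[N]=\{1,\dots,N\}$.

The agents are Alice ($A$), Bob ($B$), and third parties $1,\dots,k$. Put $I=\{B,1,\dots,k\}$. Agent $i$ has finite nonempty input and output alphabets $\Sigma_i,\Gamma_i$. Their products over all agents are $\Sigma,\Gamma$.

A *system* has a finite state set $Q$, an initial state $q_0$, and accepting states $F\subseteq Q$. In state $q$ on input $a\in\Sigma$, it outputs $b\in\Gamma$ and moves to $q'$ with probability $\Delta(q,a,b,q')$. It is *deterministic* if all these probabilities are 0 or 1. For algorithmic purposes, a system is given by its transition table, with rational entries.

An *edge* is a tuple $(q,a,b,q')$ of positive probability. Let $E$ be the number of edges and $\eta$ their least probability. The weight $\Delta(\rho)$ of a path $\rho$ is the product of its edge probabilities. A path is *accepting* if it goes from $q_0$ to $F$.

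The *view* $\rho^i\in(\Sigma_i\times\Gamma_i)^*$ is the sequence of inputs and outputs of agent $i$. A *strategy* for $i$ is a map $(\Sigma_i\times\Gamma_i)^*\to\Sigma_i$. A path *obeys* it if each input of $i$ is the value of the map on the preceding view. A *profile* $x$ consists of a strategy for each agent in $I$.

Let $P$ be a set of paths with a common first state and a common length $n$. With $z$ ranging over Alice's strategies, define

$$
f_P(x,y)=\max_z\sum_{\substack{\rho\in P,\ \rho^B=y\\ \rho\text{ obeys }x,z}}\Delta(\rho),
\qquad
\operatorname{val}(P)=\max_x\sum_y f_P(x,y).
$$

The function $\operatorname{val}$ is monotone, and it is subadditive under unions. Also $\operatorname{val}(P)\le|\Gamma_B|^n$, since $f_P\le1$ and at most $|\Gamma_B|^n$ views obey Bob's strategy.

Let $V_n$ be the value of the set of accepting paths of length $n$. Then $\log V_n$ is the capacity defined in [1] in each case considered there:

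- For deterministic systems, $V_n$ is the maximum, over profiles, of the number of Bob's views that Alice can produce.
- For probabilistic systems with $k=0$ and $F=Q$, we recover the formula $\max_x\log\sum_y\max_z\Pr(y\mid x,z)$ for min-entropy capacity.

If $F\ne Q$, then $V_n$ may vanish, for example for every odd $n$. We therefore put

$$L_n=\log\max(1,V_0,\dots,V_n).$$

If $F=Q$, this is just $\log V_n$. Indeed $V_0=1$, and $V_{n+1}\ge V_n$ because $\sum_c\max_z\Pr(yc\mid x,z)\ge\max_z\Pr(y\mid x,z)$.

**Theorem 1 (general dichotomy).** For every system, probabilistic or not and with any number of agents, the limit $R=\lim L_n/n$ exists, and

$$L_n\le Rn+(|Q|-1)\log(n+1)+|Q|\log(E+1).$$

In particular, either $L_n=O(\log n)$, or $L_n\sim Rn$ with $R>0$.

This proves Mestel's conjecture and extends it to probabilistic systems. The coefficient $|Q|-1$ is optimal: if Alice may advance along a chain of states that Bob observes, then $V_n=\sum_{j<|Q|}\binom nj$.

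**Theorem 2 (classification).** Every deterministic system satisfies exactly one of:

- $L_n=O(1)$;
- $\log n-O(1)\le L_n\le(|Q|-1)\log n+O(1)$;
- $L_n\sim Rn$ with $R>0$.

The case can be determined in polynomial time, with an exponent independent of $k$. The same three growth classes, and a polynomial-time algorithm, apply to innocent nondeterminism.

**Theorem 3 (two parties).** Let $k=0$.

(a) We have $L_n\ge Rn-\log|Q|-2|Q|\log(|\Gamma_B|/\eta)$, so $L_n=Rn+O(\log n)$. The rate $R$ can be approximated within $\varepsilon$ in space polynomial in the size of the system and $1/\varepsilon$.

(b) It is undecidable whether $R>0$, even given that $F=Q$ and that either $R>0$ or $L_n\le1$ for all $n$.

(c) Given a system, a rational $v$, and $n$ in unary, deciding whether $V_n\ge v$ is PSPACE-complete. Hardness holds for deterministic systems with $F=Q$.

Part (c) answers the third problem negatively, unless P = PSPACE.

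**Theorem 4 (leading constants).** Consider deterministic multi-agent systems with $F=Q$.

(a) There is such a system with $L_n=\frac32\log n+O(1)$.

(b) It is undecidable whether $\lim L_n/\log n$ equals a given integer, even given that the limit exists and is finite.

(c) It is undecidable whether $R$ equals a given integer, even for two-state systems.

Thus the dichotomy in Mestel's theorem needs neither of his two hypotheses. His decision procedure extends to many agents but not to probabilistic systems. His statement about the logarithmic coefficient fails with many agents.

## 3. Proof of the general dichotomy

In [2], linear flow is detected by two loops at a single state. With third parties this is not enough. Alice might send data to a third party in one state, and that party might forward it to Bob in a later state. We therefore repeat an entire execution, by interleaving many copies of it.

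A *skeleton* is a tuple $s=(e_1,\dots,e_r;n_0,\dots,n_r)$. Here $e_1\cdots e_r$ is an accepting path through distinct states $p_0,\dots,p_r$, and the $n_j$ are nonnegative integers. Its length is $|s|=r+\sum n_j$. Let $P_s$ be the set of paths

$$\ell_0\,e_1\,\ell_1\cdots e_r\,\ell_r,$$

where $\ell_j$ is any path of length $n_j$ from $p_j$ to itself.

Every accepting path lies in some $P_s$. Take $\ell_0$ to be the prefix up to the last visit to $q_0$. If the path continues, take $e_1$ to be the next edge, and repeat from its endpoint.

Since $r\le|Q|-1$, there are at most $(E+1)^{|Q|}(n+1)^{|Q|-1}$ skeletons of length $n$. Subadditivity gives

$$V_n\le(E+1)^{|Q|}(n+1)^{|Q|-1}\max_{|s|=n}\operatorname{val}(P_s),\tag{1}$$

where an empty maximum is 0.

**Lemma 5 (interleaving).** For $m\ge1$, let $s^m=(e_1,\dots,e_r;mn_0,\dots,mn_r)$. Then

$$\operatorname{val}(P_{s^m})\ge\operatorname{val}(P_s)^m.$$

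*Proof.* Given paths $\rho_c=\ell_{c,0}e_1\cdots e_r\ell_{c,r}\in P_s$ for $c\in[m]$, define their interleaving

$$\rho=(\ell_{1,0}\cdots\ell_{m,0})\,e_1\,(\ell_{1,1}\cdots\ell_{m,1})\cdots e_r\,(\ell_{1,r}\cdots\ell_{m,r})\in P_{s^m}.$$

Call the displayed steps $e_j$ *shared*, and the steps of $\ell_{c,j}$ *private to $c$*. This classification of time steps depends only on $s$ and $m$.

Restricting $\rho$ to the shared steps and those private to $c$ recovers $\rho_c$. So interleaving is injective. Likewise, the view $\rho^B$ and the tuple $(\rho_1^B,\dots,\rho_m^B)$ determine each other. Each shared edge is used once instead of $m$ times, so

$$\Delta(\rho)\ge\prod_c\Delta(\rho_c).$$

Given strategies $z_1,\dots,z_m$ for one agent, define their *merge* as follows. At a shared step, play that agent's input on the edge $e_j$. At a step private to $c$, apply $z_c$ to the view so far, restricted to the shared steps and those private to $c$. If each $\rho_c$ obeys $z_c$, then $\rho$ obeys the merge.

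Let $x$ attain $\operatorname{val}(P_s)$. Let $x'$ be the profile in which each agent merges $m$ copies of its strategy in $x$. Put $Y=\{\sigma^B:\sigma\in P_s\}$, and for $y\in Y$ let $z_y$ attain $f_{P_s}(x,y)$.

For $(y_1,\dots,y_m)\in Y^m$, let $y'$ be the interleaved view. Letting Alice merge $z_{y_1},\dots,z_{y_m}$ shows that

$$f_{P_{s^m}}(x',y')\ge\prod_c f_{P_s}(x,y_c).$$

Different tuples give different $y'$. Summing over $Y^m$ proves the lemma. ∎

*Proof of Theorem 1.* Define

$$R=\max\Bigl(0,\ \sup_{|s|\ge1}\frac{\log\operatorname{val}(P_s)}{|s|}\Bigr)\le\log|\Gamma_B|.\tag{2}$$

By (1), the stated upper bound holds with this $R$.

Since $|s^m|\le m|s|$, Lemma 5 gives $L_n\ge\lfloor n/|s|\rfloor\log\operatorname{val}(P_s)$ whenever $n\ge|s|\ge1$. Also $L_n\ge0$. Hence $\liminf L_n/n\ge R$, and the limit equals $R$. ∎

## 4. Classifying deterministic systems

Throughout this section the system is deterministic.

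### 4.1 Compatible paths

For paths $\rho,\sigma$ of equal length, put

$$D(\rho,\sigma)=\{i\in I:\rho^i\ne\sigma^i\}.$$

For $S\subseteq I$, call the paths *$S$-compatible* if the following holds for every $i\in I\setminus S$ and every step: if the two views of $i$ agree before that step, then the two inputs of $i$ agree at that step.

The definition immediately gives the following rule.

**Cut rule.** Suppose $|\rho|=|\sigma|$ and $|\rho'|=|\sigma'|$. Then $\rho\rho'$ and $\sigma\sigma'$ are $S$-compatible if and only if $\rho,\sigma$ are $S$-compatible and $\rho',\sigma'$ are $(S\cup D(\rho,\sigma))$-compatible.

Paths of equal length obey a common profile if and only if they are pairwise $\emptyset$-compatible. Necessity is clear. For sufficiency, let agent $i$ respond to each proper prefix of a view $\rho^i$ with its next input in $\rho$. Compatibility makes this well defined.

Every single path obeys some strategy of Alice. Hence $V_n$ is the largest size of a set of accepting paths of length $n$ that are pairwise $\emptyset$-compatible and have distinct views for Bob.

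### 4.2 The criterion

Define a directed graph $G$ on $Q\times2^I$. The second coordinate records which agents can already distinguish two executions. There are two kinds of arc.

- A *move* $(p,S)\to(q,S)$ exists if the system has an edge from $p$ to $q$.
- A *signal* $(p,S)\to(q,T)$ exists if there are paths $u:p\to p$, $w:p\to q$ and $v:q\to q$ of equal length such that
$$u,w\text{ are }S\text{-compatible},\qquad T=S\cup D(u,w),\qquad D(w,v)\subseteq T.$$

Thus every agent in $I\setminus T$ has the same view of $u$, $w$ and $v$. A signal is *closed* if $p=q$.

A *witness* is a walk in $G$ from $(q_0,\emptyset)$ to some $(q,T)$ with $q\in F$ and $B\in T$. It is *closed* if all its signals are closed.

**Lemma 6.** If a witness exists, then $L_n\ge\log n-O(1)$. A closed witness exists if and only if $R>0$.

*Proof.* Fix a witness and $N\ge1$. For $j\in[N]$, form an accepting path $\rho_j$ by replacing each move with a fixed corresponding edge, and each signal with $u^{j-1}wv^{N-j}$. These paths have a common length $O(N)$.

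Take $j<l$ and consider a signal from $(p,S)$ to $(q,T)$. The two corresponding segments begin with $u^{j-1}$, and continue with $w$ and $u$ respectively. After that, they look the same to all agents in $I\setminus T$. By the cut rule they are $S$-compatible, and the union of $S$ with their set $D$ is $T$.

By induction along the witness, $\rho_j$ and $\rho_l$ are $\emptyset$-compatible and $B\in D(\rho_j,\rho_l)$. We obtain $N$ views in $O(N)$ steps, which proves the first assertion.

If the witness is closed, index the paths by $\beta\in\{0,1\}^N$ instead. Replace each signal by $N$ blocks, the $j$th being $u$ or $w$ according to $\beta_j$. The same argument, applied at the first position where two indices differ, gives $2^N$ views in $O(N)$ steps. So $R>0$.

Conversely, suppose $R>0$. By (2), some skeleton has $\operatorname{val}(P_s)>1$. So $P_s$ contains $\emptyset$-compatible paths $\ell_0e_1\cdots e_r\ell_r$ and $\ell'_0e_1\cdots e_r\ell'_r$ with different views for Bob. Use each $e_j$ as a move, and each pair of loops as a closed signal with $u=\ell_j$ and $w=v=\ell'_j$. By the cut rule, this is a closed witness. ∎

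**Lemma 7.** If $V_n$ is unbounded, then a witness exists.

The proof applies Ramsey's theorem to a "comb" of words, a device also used for infinite cliques in automatic graphs [5].

*Proof.* Call $(p,S)$ *rich* if $B\notin S$ and there are arbitrarily large sets of equal-length paths from $p$ to $F$ that are pairwise $S$-compatible and have distinct views for Bob. By hypothesis, $(q_0,\emptyset)$ is rich. We prove the following claim.

> From a rich vertex $(p,S)$ one can reach a vertex $(q,T)$ of $G$ such that $T\supsetneq S$, the set $F$ is reachable from $q$, and either $B\in T$ or $(q,T)$ is rich.

Applying the claim at most $|I|$ times, and then moving to $F$, gives a witness.

*Step 1: a comb.* Take a large set of paths showing that $(p,S)$ is rich. Write $\bar\rho$ for the joint view of the agents in $I\setminus S$. These are distinct words of equal length over an alphabet of some fixed size $g\ge2$.

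From $g^M$ such paths we can select $\rho_1,\dots,\rho_M$ and times $t_1<\dots<t_M$ such that

$$\text{for }i<j,\text{ the longest common prefix of }\bar\rho_i,\bar\rho_j\text{ has length }t_i.\tag{3}$$

To do so, let $t_1$ be the length of the longest prefix common to all the words. Split them by the next letter, keep a largest class, and choose $\rho_1$ from another class. Repeat within the kept class, which contains at least a $1/g$ fraction of the words.

*Step 2: homogeneity.* Let $\rho_i(t)$ be the state after $t$ steps. Let $D_t(i,j)$ be the union of $S$ with the set of agents in $I$ whose views of $\rho_i,\rho_j$ differ within the first $t$ steps. This set increases with $t$, and

$$D_t(i,j)\subseteq D_t(i,l)\cup D_t(j,l).$$

Colour each triple $i<j<l$ by

$$\bigl(\rho_j(t_i),\ \rho_i(t_j),\ D_{t_l}(i,j),\ D_{t_j}(i,l)\bigr).$$

The number of colours is independent of $M$. Fix $N\ge5$. For large $M$, Ramsey's theorem gives $N+1$ indices all of whose triples have one colour $(p',q,T,T')$. Renumber them $1,\dots,N+1$. Property (3) is preserved. Moreover $T=T'$, because

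$$T'=D_{t_2}(1,3)\subseteq D_{t_4}(1,3)=T=D_{t_3}(1,2)\subseteq D_{t_3}(1,4)\cup D_{t_3}(2,4)=T'.$$

*Step 3: a signal.* Let $u,w,v$ be the segments of $\rho_5,\rho_3,\rho_1$, respectively, between times $t_2$ and $t_4$. By homogeneity they are paths $p'\to p'$, $p'\to q$ and $q\to q$.

By (3), $D_{t_2}(3,5)=S$. The cut rule therefore shows that $u,w$ are $S$-compatible. Also

$$S\cup D(u,w)=D_{t_4}(3,5)=T,\qquad D(w,v)\subseteq D_{t_4}(1,3)=T.$$

So $(p',S)\to(q,T)$ is a signal. Since $t_4>t_3$, property (3) gives $T\ne S$. The vertex $(p',S)$ is reachable from $(p,S)$ by moves, and $F$ is reachable from $q$ along $\rho_1$.

*Step 4: the suffixes.* After time $t_N$, the paths $\rho_1,\dots,\rho_{N-1}$ all go from $q$ to $F$. These suffixes are pairwise $T$-compatible, by the cut rule and the equality $D_{t_N}(i,j)=T$. If $B\notin T$, they have distinct views for Bob.

Some pair $(q,T)$ arises for infinitely many $N$. That pair satisfies the claim. ∎

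### 4.3 Proof of Theorem 2

By Theorem 1 and Lemmas 6 and 7, the three cases hold respectively when there is no witness, when there is a witness but no closed witness, and when there is a closed witness. It remains to construct $G$ in polynomial time.

A third party with only one input can be deleted without changing $V_n$. After these deletions $2^k\le|\Sigma|$, so $2^{|I|}\le2|\Sigma|$. The transition table has $|Q||\Sigma|$ rows, so $G$ has polynomially many vertices.

To find the signals for given $p,q,S$, search a product graph with vertices

$$(r_1,r_2,r_3,X,Y)\in Q^3\times2^I\times2^I,$$

starting at $(p,p,q,S,\emptyset)$. A step follows one edge from each of $r_1,r_2,r_3$. It is allowed if the first two edges have the same input for every agent in $I\setminus X$. It adds to $X$ the agents of $I$ that distinguish the first two edges, and to $Y$ those that distinguish the last two.

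The signal $(p,S)\to(q,T)$ exists exactly when some $(p,q,q,T,Y)$ with $Y\subseteq T$ is reachable. This graph has at most $4|Q|^3|\Sigma|^2$ vertices and out-degree at most $|\Sigma|^3$. So the algorithm runs in polynomial time.

Finally, under innocent nondeterminism, a third party who sees all inputs and outputs chooses the transitions. To model this, split each step in two. First the system stores Alice's and Bob's inputs and shows them to the third party. Then the third party names a transition, which is executed if available and otherwise leads to a non-accepting sink. All other inputs are ignored, and the intermediate states are non-accepting. This is a deterministic system of polynomial size whose value at time $2n$ is the original value at time $n$. ∎

## 5. Probabilistic two-party systems

In this section $k=0$, so a profile is a strategy for Bob.

**Lemma 8.** If all paths in $P$ end at the state where the paths in $P'$ begin, then

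$$\operatorname{val}(PP')=\operatorname{val}(P)\operatorname{val}(P').$$

*Proof.* Define $g_P(y)$ like $f_P(x,y)$, but without the requirement to obey $x$. Whether a path obeys $x$ depends only on Bob's view. Hence

$$\operatorname{val}(P)=\max_x\sum_{y\text{ obeys }x}g_P(y).\tag{4}$$

After each prefix $\rho\in P$, a strategy $z$ for Alice induces a strategy $z(\rho^A\,\cdot\,)$ for the remaining steps. Summing first over suffixes therefore gives $g_{PP'}(yy')\le g_P(y)g_{P'}(y')$. Equality holds because Alice can play two optimal strategies in succession.

Now apply (4) to $PP'$. After each $y$, Bob's strategy induces a strategy for the remaining steps, so the sum of $g_{P'}(y')$ over the permitted $y'$ is at most $\operatorname{val}(P')$. This proves the upper bound. Playing two optimal strategies in succession gives equality. ∎

### Proof of Theorem 3(a)

The lower bound is trivial if $R=0$, so assume $R>0$. Let $W_n(p,q)$ be the value of the set of all paths of length $n$ from $p$ to $q$. Call a state *useful* if it lies on an accepting path. Let $M_n$ be the maximum of $W_n(p,q)$ over useful $p,q$ in the same strongly connected component.

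A path between such states stays in their component. Splitting according to the intermediate state, subadditivity and Lemma 8 give

$$M_{n+m}\le|Q|M_nM_m.\tag{5}$$

Fix $0<R'<R$. By (2), some skeleton has $\operatorname{val}(P_s)>2^{R'|s|}$. By Lemma 8, $\operatorname{val}(P_s)\le\prod_jW_{n_j}(p_j,p_j)$. So there are a useful state $p$ and $\ell\ge1$ with $W_\ell(p,p)>2^{R'\ell}$.

For every $n\ge1$, Lemma 8 and (5) give

$$2^{R'\ell n}\le W_\ell(p,p)^n\le M_{\ell n}\le(|Q|M_n)^\ell.$$

Letting $R'\to R$, we obtain $M_n\ge2^{Rn}/|Q|$.

Take a pair $p,q$ attaining $M_n$. Attach fixed paths from $q_0$ to $p$ and from $q$ to $F$, each of length at most $|Q|$. The value of a single path is its weight, so Lemma 8 gives

$$L_{n+2|Q|}\ge Rn-\log|Q|-2|Q|\log(1/\eta).$$

Since $R\le\log|\Gamma_B|$, the stated bound follows at times greater than $2|Q|$. At earlier times its right side is nonpositive.

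Together with Theorem 1, this gives $|R-L_n/n|\le\varepsilon/2$ for an explicit $n$ polynomial in the input size and $1/\varepsilon$. It remains to compute $V_n$ in space polynomial in the input size and $n$.

Let $P$ be the set of accepting paths of length $n$. Backward induction in (4) gives

$$V_n=\max_{a_1\in\Sigma_B}\sum_{b_1\in\Gamma_B}\cdots\max_{a_n\in\Sigma_B}\sum_{b_n\in\Gamma_B}g_P\bigl((a_1,b_1)\cdots(a_n,b_n)\bigr).$$

The number $g_P(y)$ is given by the same alternating expression over Alice's letters. Its innermost term is the total weight of the accepting paths with two given views, which is computed by multiplying $n$ matrices. All numbers have a common denominator and polynomial bit length. Depth-first evaluation therefore uses polynomial space. ∎

### Proof of Theorem 3(b)

We use the following theorem of Condon and Lipton [6]; see [7] for a complete proof.

> Given a rational probabilistic finite automaton with a single initial state, it is undecidable whether some word is accepted with probability greater than $2/3$, even given that otherwise every word is accepted with probability at most $1/3$.

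The reduction is in the spirit of [4, 8]. The system has the automaton's states and a sink, and all of them belong to $F$. Alice inputs bits and sees only blanks. Bob inputs letters of the automaton or a new symbol $\#$.

A letter runs one step of the automaton and shows Bob a blank. On $\#$, if the automaton is in one of its final states, Bob sees Alice's bit and the automaton restarts. Otherwise the system enters the sink, and Bob sees blanks from that step on.

Suppose a word $w$ is accepted with probability $p>2/3$. Repeating $w\#$ gives $V_{m(|w|+1)}\ge(2p)^m$, so $R>0$.

Suppose instead that all acceptance probabilities are at most $1/3$. We show $V_n\le2$ by induction on $n$. Bob sees only blanks before his first $\#$. So either he plays no $\#$ in $n$ steps, giving value 1, or he begins with a fixed word $w\#$.

In the latter case let $p$ be the acceptance probability of $w$. The unique view in which this test fails contributes $1-p$. By Lemma 8, the views following each of the two bits contribute at most $pV_{n-|w|-1}\le2p$. The total is at most $1+3p\le2$. ∎

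### Proof of Theorem 3(c)

Membership in PSPACE was proved in (a). For hardness, use the PSPACE-complete problem of evaluating

$$\exists a_1\forall b_1\cdots\exists a_m\forall b_m\ \varphi(a,b),$$

where $\varphi$ is in disjunctive normal form.

In the first step Alice selects a term of $\varphi$, and Bob sees a blank. In the next $m$ steps Bob inputs $a_i$, Alice inputs $b_i$, and Bob sees $b_i$. The state records the step number, the term, and whether the term has been falsified. In the last step Bob sees a further bit of Alice's if the term is satisfied, and 0 otherwise.

This system is deterministic and has polynomial size. Bob's strategies give exactly the choices of $a_i$ as a function of $b_1,\dots,b_{i-1}$. Each strategy yields $2^m+|\{b:\varphi(a(b),b)\}|$ views. Hence $V_{m+2}\ge2^{m+1}$ if and only if the formula is true. ∎

## 6. Leading constants with third parties

### 6.1 From functional dependencies to systems

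A *scheme* consists of registers $1,\dots,r$, an observed set $O\subseteq[r]$, and rules $J\to j$ with $J\subseteq[j-1]$. We call $j$ the *target* of the rule. Several rules may have the same target.

A *code over $[N]$* is a subset of $[N]^r$ in which, for every rule $J\to j$, words that agree on $J$ also agree on $j$. Let $c(N)$ be the largest size of the projection of a code onto $O$. Such quantities, and their relation to entropy, are studied in database theory [9, 10].

The function $c$ is nondecreasing, $1\le c(N)\le N^r$, and product codes give $c(NN')\ge c(N)c(N')$. Fekete's lemma for $\log c(2^\ell)$, together with monotonicity, shows that the *exponent*

$$d=\lim_{N\to\infty}\frac{\log c(N)}{\log N}$$

exists.

**Lemma 9.** From a scheme one can construct two deterministic systems with $F=Q$:

1. a system with $c(\lfloor n/r\rfloor)\le V_n\le(r+1)c(n)$ for $n\ge r$, so that $L_n/\log n\to d$;
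2. a two-state system with $R=d$.

*Proof.* Both systems have one third party for each rule, and these parties input bits. Bob has only one input. There is an absorbing state $\bot$. All outputs not specified below are blank.

*First system.* The other states are $1,\dots,r$, and the initial state is 1. Alice inputs bits. A step in state $j$ is *legal* if all parties with target $j$ input the same bit as Alice, and all parties with larger targets input 0.

An illegal step leads to $\bot$. A legal step with Alice's bit 0 stays in $j$. A legal step with her bit 1 *fires* $j$. This shows the symbol $j$ to each party whose set $J$ contains $j$, and to Bob if $j\in O$. The system then moves to $j+1$, or to $\bot$ if $j=r$.

For the upper bound, fix a profile and $m\in\{0,\dots,r\}$. Consider the runs of length $n$ obeying the profile in which exactly $1,\dots,m$ fire, at times $t_1<\dots<t_m$.

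For a rule $J\to j$ with $j\le m$, the times $(t_i)_{i\in J}$ determine the party's outputs, and hence its inputs. Legality forces $t_j$ to be the time of its first input 1. So the vectors $(t_1,\dots,t_m,1,\dots,1)$ form a code over $[n]$. The projection onto $O$ determines Bob's view. Summing over $m$ gives $V_n\le(r+1)c(n)$.

For the lower bound, fix an optimal code over $[N]$. To send a codeword $\gamma$, Alice inputs 1 exactly at the times $(j-1)N+\gamma_j$. By time $(j-1)N$, the party for $J\to j$ has learned $\gamma_J$, and so knows $\gamma_j$. It inputs 1 only at time $(j-1)N+\gamma_j$. All registers fire, and Bob learns $\gamma_O$. Thus $V_{rN}\ge c(N)$.

*Second system.* There is one state besides $\bot$. Alice inputs $r$ bits per step, forming $r$ streams. A step is legal if each party for $J\to j$ inputs Alice's $j$th bit. In a legal step the state is unchanged, that party sees her bits in $J$, and Bob sees her bits in $O$. An illegal step leads to $\bot$.

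Fix a profile, and consider the runs of length $n$ obeying it that have exactly $m$ legal steps. The first $m$ bits of the streams form a code over $\{0,1\}^m$, whose projection onto $O$ determines Bob's view. So $V_n\le(n+1)c(2^n)$, and $R\le d$.

Conversely, fix an optimal code over $\{0,1\}^\ell$ and divide time into blocks of length $\ell$. To send $m$ codewords, Alice puts coordinate $j$ of the $a$th codeword on stream $j$ in block $a+j$, and zeros in unused blocks. Each party has seen the coordinates it needs in earlier blocks, so it can keep every step legal. Hence $V_{(m+r)\ell}\ge c(2^\ell)^m$. Letting $m$ and then $\ell$ tend to infinity gives $R\ge d$. ∎

In the entropy arguments below, we take an optimal code over $[N]$, keep one word for each observed value, and choose one of these words uniformly. The registers become random variables of entropy at most $\log N$. They satisfy the rules as functional dependencies, and the observed registers have joint entropy $\log c(N)$.

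A rule whose target is a block of registers abbreviates one rule for each register in the block.

### 6.2 Proof of Theorem 4(a)

Take registers $Y_1,Y_2,U,X,Z_1,Z_2$, in that order, with $Z=(Z_1,Z_2)$ observed. The rules are

$$Y_1\to X,\qquad Y_2\to X,\qquad Y_1Y_2\to Z,\qquad UX\to Z.$$

The first three rules and submodularity give

$$H(Z)+H(X)\le H(Y_1,Y_2)+H(X)\le H(Y_1)+H(Y_2)\le2\log N.$$

The last rule gives $H(Z)\le H(X)+\log N$. Adding the two inequalities yields $c(N)\le N^{3/2}$.

Over the alphabet $[M]^2$, take all words

$$Y_1=Z_1=(a,b),\quad Y_2=Z_2=(a,b'),\quad U=(b,b'),\quad X=(a,1),$$

with $a,b,b'\in[M]$. They form a code, so $c(M^2)\ge M^3$. Thus $c(N)=\Theta(N^{3/2})$, and Lemma 9(1) gives the required system. ∎

### 6.3 Proof of Theorem 4(b) and (c)

For finitely valued random variables $\xi_1,\dots,\xi_m$, write $\xi_J=(\xi_i)_{i\in J}$. Let $\mathcal E_m$ be the closure of the set of all vectors $(H(\xi_J))_{J\subseteq[m]}$. We use two known results.

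- The set $\mathcal E_m$ is a convex cone (Zhang and Yeung [11]).
- Given $m$ and an integer vector $h$, it is undecidable whether $h\in\mathcal E_m$ (Yashfe [12, Theorem 1]).

The idea of encoding an entropy vector in a communication problem is due to Chan and Grant [13]. The type-class argument below follows Chan and Yeung [14].

Given $h$, put $h_*=h([m])$. We may assume that $h(\emptyset)=0$, that $0\le h(J)\le h_*$ for all $J$, and that $h_*\ge1$. In all other cases membership is trivial to decide.

Form a scheme with the following blocks of registers, in this order:

- for each nonempty $J\subseteq[m]$, a block $Y_J$ of $h(J)$ registers and a block $U_J$ of $h_*-h(J)$ registers;
- for each $i\in[m]$, a block $X_i$ of $h(\{i\})$ registers;
- an observed block $Z$ of $h_*$ registers.

Write $X_J=(X_i)_{i\in J}$. For each nonempty $J$, impose the rules

$$Y_J\to X_J,\qquad X_JU_J\to Z.$$

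Clearly $d\le h_*$. By Lemma 9 and Yashfe's theorem, it suffices to prove

$$d=h_*\iff h\in\mathcal E_m.$$

**Suppose $d=h_*$.** The random variables obtained from optimal codes satisfy $H(Z)=(h_*-o(1))\log N$. The rules give

$$H(Z)-(h_*-h(J))\log N\le H(X_J)\le h(J)\log N.$$

So $H(X_J)/\log N\to h(J)$ for every $J$. Since $\mathcal E_m$ is a closed cone, $h\in\mathcal E_m$.

**Suppose $h\in\mathcal E_m$.** Fix $\varepsilon>0$. Choose $\xi_1,\dots,\xi_m$ with rational joint probabilities and $|H(\xi_J)-h(J)|<\varepsilon$ for all $J$. Let $\ell$ be a large multiple of their common denominator, and put $N=2^\ell$.

Let $\Omega$ be the set of sequences of $\ell$ joint outcomes whose empirical distribution is exactly that of $\xi$. Write $\omega_J$ for the projection of $\omega\in\Omega$ onto the variables in $J$, and $\Omega_J$ for the set of these projections.

Permutations of the $\ell$ positions act transitively on $\Omega$ and commute with projection. So all fibres of $\Omega\to\Omega_J$ have equal size, and $\Omega_J$ consists of all sequences with the empirical distribution of $\xi_J$. By Stirling's formula, for large $\ell$,

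$$N^{h(J)-\varepsilon}\le|\Omega_J|\le N^{h(J)+\varepsilon}.$$

In particular, each fibre has size at most $N^{h_*-h(J)+2\varepsilon}$.

Put $K=\lceil N^{2\varepsilon}\rceil$. For each nonempty $J$, choose maps

$$\alpha_J:\Omega_J\to[N]^{h(J)}\times[K],\qquad \beta_J:\Omega\to[N]^{h_*-h(J)}\times[K],$$

with $\alpha_J$ injective and $\beta_J$ injective on each fibre of $\Omega\to\Omega_J$.

By the pigeonhole principle, there is a set $\Omega'\subseteq\Omega$ of size at least $|\Omega|/K^{2^{m+1}}$ on which the $[K]$-components of all $\alpha_J(\omega_J)$ and $\beta_J(\omega)$ are constant. For $\omega\in\Omega'$, let $Y_J$ and $U_J$ be their respective first components. Set $X_i=Y_{\{i\}}$ and $Z=Y_{[m]}$.

On $\Omega'$, each of $Y_J$, $\omega_J$ and $X_J$ determines the other two. The pair $(X_J,U_J)$ determines $\omega$, and hence $Z$. So these words form a code. Since $Z$ determines $\omega$, we have $c(N)\ge|\Omega'|$.

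Letting $\ell\to\infty$ gives $d\ge h_*-(1+2^{m+2})\varepsilon$. As $\varepsilon$ was arbitrary, $d=h_*$. ∎

## 7. Remaining questions

We have not shown that $L_n/\log n$ converges for every system with $R=0$. The reductions in Theorem 4(b) and (c) use an unbounded number of third parties, so the leading constants may still be computable with one third party. We also do not know whether $R$ can be approximated to any precision when third parties are present.
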